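\documentclass[12pt, reqno]{amsart}

\usepackage[margin=.9in, a4paper]{geometry}
\usepackage{amssymb, bm}
\usepackage[colorlinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\m}{{\bm m}}
\newcommand{\ep}{\epsilon}
\newcommand{\Um}{\mathrm U^-}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\uqgl}{\mathrm U_q(\mathfrak{gl}_{l + 1})}
\newcommand{\uql}{\mathrm U_q(\mathcal L(\mathfrak{sl}_{l + 1}))}
\newcommand{\uqb}{\mathrm U_q(\mathfrak b_+)}

\title[Verma modules, skew derivations and $q$-oscillators]{Verma modules, skew derivations and $q$-oscillators: \\ A short proof for the general linear case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the formulas of Nirov and Razumov for the Verma modules over $\uqgl$, and of the degeneration of these modules into $q$-oscillator modules over a Borel subalgebra of $\uql$. A basis monomial is read in two ways, by rows and by columns. Each of the two skew derivations making up a raising generator then acts inside pairs of adjacent factors, and no straightening is required. One $q$-commutation relation, proved in the text, replaces the table of commutators of root vectors. The basis property of the monomials and the simplicity of the oscillator modules follow from the same calculation.
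\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The transfer operators and $Q$-operators of a quantum integrable system are built from representations of a quantum loop algebra and of its Borel subalgebra. The former come from evaluation modules, and the latter from modules realized by $q$-oscillators \cite{BLZ}. Modules of the second kind can be reached from those of the first by a limit. This was shown for $\mathfrak{sl}_3$ in \cite{BHK}, and a general construction starting from Kirillov--Reshetikhin modules was given in \cite{HJ}.

For the evaluation Verma modules over $\uql$ with arbitrary $l$, the limit was worked out by Kh.~S.~Nirov and A.~V.~Razumov \cite{NR}. Their result has four parts, all of which are proved below.
\begin{enumerate}
\item The generators of $\uqgl$ act on the monomial basis of every Verma module by (\ref{K}), (\ref{F}) and (\ref{E}). The two further root vectors needed for $\uql$ act by (\ref{F1n}) and (\ref{E1n}) (sections \ref{s:2}--\ref{s:5} and the appendix).
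\item After a shift and a rescaling, the restriction to the Borel subalgebra $\uqb$ has a limit $W''$, given by (\ref{W2}) (section \ref{s:6}).
\item The module $W''$ is filtered by shifts of the simple module $W'$ given by (\ref{W1}) (section \ref{s:7}).
\item The module $W'$ comes from the homomorphism (\ref{rho}) of $\uqb$ to the algebra of $l$ $q$-oscillators (section \ref{s:8}).
\end{enumerate}
Two statements in the arXiv text of \cite{NR} need amendment: the inequalities describing the submodules of $W''$ for $l \ge 4$, and the formula of its appendix. We prove the amended statements and indicate the differences where they occur.

The derivation in \cite{NR} rests on the Poincar\'e--Birkhoff--Witt theorem and on sixteen families of commutation relations following H.~Yamane \cite{Yam}. These yield fourteen auxiliary identities, with which the monomials are reordered. Generalized Verma modules are treated by commutation identities of the same type in \cite{FKZ}. Formulas dual to those for the Chevalley generators were obtained earlier by H.~Awata, M.~Noumi and S.~Odake \cite{ANO} from quantum minors and their Pl\"ucker relations. Z.~Tsuboi \cite{Tsu} takes such formulas as input and shortens the subsequent passage to oscillators. There are also an iterative construction by Lax matrices \cite{DKKV}, and a Hall algebra calculation of the action of $F_i$ and of its adjoint \cite{LTV}.

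Here we split $E_i$ into the two skew derivations of M.~Kashiwara and G.~Lusztig \cite{Kas, Lus}, and use a different ordering of the same monomial for each of them. The calculation then takes place in two variables with $yx = qxy$. The only relation between root vectors that we need, beyond their definition, is (\ref{nest}). It belongs to Yamane's list, and we prove it from the Serre relations. The equality of the two orderings is a case of the known fact that reduced words related by commutations give the same monomials. It is the joint use of the two orderings that we have not found in the literature. The description of oscillator modules by skew derivations and multiplication by a root vector is due to I.-S.~Jang, J.-H.~Kwon and E.~Park \cite{JKP}. Two results are quoted without proof, the triangular decomposition and Jimbo's homomorphism. Both are already needed to set up the modules of \cite{NR}.

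Throughout, $q = \exp \hbar$ is not a root of unity, $q^\nu = \exp(\hbar \nu)$ for $\nu \in \bbC$, and
\begin{equation*}
n = l + 1, \qquad \kappa = q - q^{-1}, \qquad [\nu] = \kappa^{-1} (q^\nu - q^{-\nu}), \qquad [x, y]_t = xy - t \, yx.
\end{equation*}

\section{\texorpdfstring{Quantum group $\uqgl$ and its skew derivations}{Quantum group Uq(gl(l+1)) and its skew derivations}} \label{s:2}

Let $\mathfrak k$ be the complex vector space with basis $K_1, \ldots, K_n$. For $1 \le i, j \le l$ put $H_i = K_i - K_{i + 1}$, define $\alpha_i \in \mathfrak k^*$ by $\langle \alpha_i, K_k \rangle = \delta_{ik} - \delta_{i + 1, k}$, and put $a_{ij} = \langle \alpha_j, H_i \rangle$. The algebra $\uqgl$ has generators $E_i$, $F_i$ and $q^X$, $X \in \mathfrak k$, and relations
\begin{gather*}
q^0 = 1, \qquad q^X q^Y = q^{X + Y}, \qquad [E_i, F_j] = \delta_{ij} \, \kappa^{-1} (q^{H_i} - q^{-H_i}), \\
q^X E_i \, q^{-X} = q^{\langle \alpha_i, X \rangle} E_i, \qquad q^X F_i \, q^{-X} = q^{-\langle \alpha_i, X \rangle} F_i, \\
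F_i F_j = F_j F_i \quad (|i - j| \ge 2), \qquad [2] \, F_i F_j F_i = F_i^2 F_j + F_j F_i^2 \quad (|i - j| = 1).
\end{gather*}
The Serre relations in the last line are imposed on the $E_i$ as well.

Let $\Um$, $\mathrm U^0$, $\mathrm U^+$ be the subalgebras generated by the $F_i$, the $q^X$ and the $E_i$. The triangular decomposition states that multiplication $\Um \otimes \mathrm U^0 \otimes \mathrm U^+ \to \uqgl$ is bijective, that the $q^X$ form a basis of $\mathrm U^0$, and that the Serre relations are defining relations for $\mathrm U^\pm$. See \cite[Theorem 4.21]{Jan}; the proof there is unaffected by the choice of the group of elements $q^X$.

For $x \in \Um$ there are therefore unique elements $\partial_i^\pm x \in \Um$ such that
\begin{equation}
[E_i, x] = (\partial_i^+ x) \, q^{H_i} + (\partial_i^- x) \, q^{-H_i}. \label{der}
\end{equation}
Give $F_j$ the $i$-weight $-a_{ij}$, and write $|y|_i$ for the $i$-weight of a homogeneous $y \in \Um$. Since $[E_i, \, \cdot \,]$ is a derivation, we have
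\begin{equation}
\partial_i^\pm F_j = \pm \kappa^{-1} \delta_{ij}, \qquad \partial_i^\pm (xy) = x \, \partial_i^\pm y + q^{\pm |y|_i} (\partial_i^\pm x) \, y. \label{leib}
\end{equation}

\section{Root vectors and two readings of a monomial} \label{s:3}

Jimbo's root vectors \cite{Jim} are defined for $1 \le i < j \le n$ by
\begin{equation*}
E_{i, i + 1} = E_i, \quad E_{i, j + 1} = [E_{ij}, E_j]_q, \qquad F_{i, i + 1} = F_i, \quad F_{i, j + 1} = [F_j, F_{ij}]_{q^{-1}}.
\end{equation*}
If $x$ commutes with $z$, then $[x, [y, z]_t]_t = [[x, y]_t, z]_t$. The brackets may thus be placed at will, and
\begin{equation}
F_{ij} = [F_{kj}, F_{ik}]_{q^{-1}}, \qquad i < k < j. \label{split}
\end{equation}

Let us show that \emph{root vectors with nested indices $q$-commute}:
\begin{equation}
F_{ab} \, F_{ij} = q^{\delta_{bj} - \delta_{ai}} F_{ij} \, F_{ab}, \qquad i \le a < b \le j. \label{nest}
\end{equation}
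The exponent is additive over the letters $F_a, \ldots, F_{b - 1}$, so we may assume that $F_{ab} = F_k$. By (\ref{split}) we can split off from $F_{ij}$ the letters other than $F_{k - 1}$, $F_k$, $F_{k + 1}$, and these commute with $F_k$. So we may assume also that $k - 1 \le i$ and $j \le k + 2$. The case $j - i = 1$ is trivial, and for $j - i = 2$ equation (\ref{nest}) is a Serre relation. In the remaining case denote $F_{k - 1}$, $F_k$, $F_{k + 1}$ by $x$, $y$, $z$, so that
\begin{equation*}
F_{ij} = zyx - q^{-1} (xzy + yxz) + q^{-2} xyz.
\end{equation*}
The Serre relations for $yxy$ and $yzy$ give
\begin{equation*}
[2] \, [y, zyx] = [2] \, [y, xyz] = [y^2, xz] = [y, xzy + yxz].
\end{equation*}
As $1 + q^{-2} = q^{-1} [2]$, we get $[y, F_{ij}] = 0$, and (\ref{nest}) is proved.

Let $\m = (m_{ij})_{1 \le i < j \le n}$ be a triangular array of nonnegative integers, with $i$ labelling the rows and $j$ the columns. Then
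\begin{equation}
F^\m := \prod_{j = 2}^n \big( F_{1j}^{m_{1j}} \cdots F_{j - 1, j}^{m_{j - 1, j}} \big) = \prod_{i = 1}^l \big( F_{i, i + 1}^{m_{i, i + 1}} \cdots F_{in}^{m_{in}} \big), \label{two}
\end{equation}
where the index of each product increases from left to right. Indeed, $F_{ij}$ and $F_{ab}$ with $i < a$ stand in different orders in the two products only when $i < a < b < j$, and then they commute by (\ref{nest}). We call the first product, which is the one used in \cite{NR}, the \emph{column reading}, and the second the \emph{row reading}.

Apart from $\partial_i^\pm F_i$, the only nonzero values of $\partial_i^\pm$ on root vectors are
\begin{equation}
\partial_i^+ F_{j, i + 1} = F_{ji} \quad (j < i), \qquad \partial_i^- F_{ij} = - q^{-1} F_{i + 1, j} \quad (j > i + 1). \label{val}
\end{equation}
To see this, write a root vector containing the letter $F_i$ as $F_{ab} = [F_{i + 1, b}, [F_i, F_{ai}]_{q^{-1}}]_{q^{-1}}$, omitting the inner bracket if $a = i$ and the outer one if $b = i + 1$. The elements $F_{ai}$ and $F_{i + 1, b}$ commute, have $i$-weight $1$, and do not contain $F_i$. By (\ref{leib}), the inner bracket multiplies the value of $\partial_i^\pm$ by $(q^{\pm 1} - q^{-1}) F_{ai}$, and the outer one by $(1 - q^{\pm 1 - 1}) F_{i + 1, b}$. This gives (\ref{val}).

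\section{Action of the generators on Verma modules} \label{s:4}

Let $\lambda \in \mathfrak k^*$, $\lambda_i = \langle \lambda, K_i \rangle$ and $\mu_i = \lambda_i - \lambda_{i + 1}$. The Verma module $\widetilde V^\lambda$ is the free $\Um$-module on a vector $v$ with $E_i v = 0$ and $q^X v = q^{\langle \lambda, X \rangle} v$. Put $v_\m = F^\m v$. We write $\ep_{ij}$ for the array with a single $1$ in position $(i, j)$, and set $\ep_{ii} = 0$, $m_{ii} = 0$. An array with a negative entry will only occur with coefficient zero. Counting weights, we have
\begin{equation}
q^{\nu K_i} v_\m = q^{\nu (\lambda_i + \sum_{k < i} m_{ki} - \sum_{k > i} m_{ik})} v_\m. \label{K}
\end{equation}

Fix $i$. The root vectors having $i$ or $i + 1$ as an index are
\begin{itemize}
\item the \emph{row pairs} $x = F_{ji}$, $y = F_{j, i + 1}$ with $j < i$, of $i$-weights $1$ and $-1$;
\item the generator $F_i$, of $i$-weight $-2$;
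\item the \emph{column pairs} $x = F_{ij}$, $y = F_{i + 1, j}$ with $j > i + 1$, of $i$-weights $-1$ and $1$.
\end{itemize}
All other root vectors can be ignored. They have $i$-weight zero, commute with $F_i$ by (\ref{nest}) or by the defining relations, and are killed by $\partial_i^\pm$.

In every pair $yx = qxy$, by (\ref{nest}). For a row pair we also have $F_i x = q^{-1} x F_i + y$ by the definition of $y$, and $F_i y = q y F_i$ by (\ref{nest}). Together with (\ref{leib}) and (\ref{val}) this gives four geometric sums, the first two for a row pair and the third for a column pair:
\begin{align}
F_i \, x^a y^b - q^{b - a} x^a y^b F_i & = \sum_{t = 0}^{a - 1} q^{-t} x^t y x^{a - 1 - t} y^b = [a] \, x^{a - 1} y^{b + 1}, \label{g1} \\
\partial_i^+ (x^a y^b) & = \sum_{t = 0}^{b - 1} q^{-t} x^a y^{b - 1 - t} x y^t = [b] \, x^{a + 1} y^{b - 1}, \label{g2} \\
\partial_i^- (x^a y^b) & = - \sum_{t = 0}^{a - 1} q^{t - b - 1} x^{a - 1 - t} y x^t y^b = - q^{a - b - 2} [a] \, x^{a - 1} y^{b + 1}, \label{g3} \\
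\partial_i^\pm (F_i^d) & = \pm \kappa^{-1} \sum_{t = 0}^{d - 1} q^{\mp 2t} F_i^{d - 1} = \pm \kappa^{-1} q^{\mp (d - 1)} [d] \, F_i^{d - 1}. \label{g4}
\end{align}
It remains to insert them into (\ref{two}). We abbreviate
\begin{equation*}
u_k = m_{ki} - m_{k, i + 1}, \qquad d = m_{i, i + 1}, \qquad w_k = m_{ik} - m_{i + 1, k}, \qquad w = \sum_{k > i + 1} w_k.
\end{equation*}

In the row reading, the row pairs form blocks $x^a y^b$ in the order $j = 1, \ldots, i - 1$. After them comes $F_i^d$, and then the members of the column pairs, of total $i$-weight $-w$. Moving $F_i$ through the blocks by (\ref{g1}) until it joins $F_i^d$, we find
\begin{equation}
F_i \, v_\m = q^{- \sum_{k < i} u_k} v_{\m + \ep_{i, i + 1}} + \sum_{j < i} q^{- \sum_{k < j} u_k} [m_{ji}] \, v_{\m - \ep_{ji} + \ep_{j, i + 1}}. \label{F}
\end{equation}
Moving $F_{1n}$ to the end of the first row by (\ref{nest}), we find
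\begin{equation}
F_{1n} \, v_\m = q^{\sum_{k = 2}^l m_{1k}} v_{\m + \ep_{1n}}. \label{F1n}
\end{equation}
Since $\partial_i^+$ kills the column pairs, equations (\ref{g2}) and (\ref{g4}) give
\begin{equation}
\partial_i^+ F^\m = \kappa^{-1} q^{1 - d - w} [d] \, F^{\m - \ep_{i, i + 1}} + \sum_{j < i} q^{\sum_{j < k < i} u_k - 2d - w} [m_{j, i + 1}] \, F^{\m - \ep_{j, i + 1} + \ep_{ji}}. \label{Dp}
\end{equation}

In the column reading, the members of the row pairs come first, and $\partial_i^-$ kills them. They are followed by $F_i^d$, and then by the column pairs, which form blocks $x^a y^b$ in the order $j = i + 2, \ldots, n$. Hence (\ref{g3}) and (\ref{g4}) give
\begin{equation}
\partial_i^- F^\m = - \kappa^{-1} q^{d + w - 1} [d] \, F^{\m - \ep_{i, i + 1}} - \sum_{j > i + 1} q^{\sum_{k \ge j} w_k - 2} [m_{ij}] \, F^{\m - \ep_{ij} + \ep_{i + 1, j}}. \label{Dm}
\end{equation}
By (\ref{der}), $E_i v_\m = (q^{\mu_i} \partial_i^+ F^\m + q^{-\mu_i} \partial_i^- F^\m) \, v$, that is,
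\begin{align}
E_i \, v_\m = {} & [\mu_i - w - d + 1] \, [d] \, v_{\m - \ep_{i, i + 1}} + q^{\mu_i - 2d - w} \sum_{j < i} q^{\sum_{j < k < i} u_k} [m_{j, i + 1}] \, v_{\m - \ep_{j, i + 1} + \ep_{ji}} \notag \\*
& - \sum_{j > i + 1} q^{- \mu_i - 2 + \sum_{k \ge j} w_k} [m_{ij}] \, v_{\m - \ep_{ij} + \ep_{i + 1, j}}. \label{E}
\end{align}
Equations (\ref{K}), (\ref{F}), (\ref{F1n}) and (\ref{E}) are the module relations of \cite[section 4]{NR}.

So far we have not used that \emph{the $v_\m$ form a basis}, and this now follows. By (\ref{F}) their span is stable under all $F_i$, so it is $\widetilde V^\lambda$. Next consider a formal linear combination of the $F^\m$ involving some $\m \ne 0$, and let $i$ be the last row which is nonzero in one of its arrays. The arrays $\m - \ep_{ij} + \ep_{i + 1, j}$, $j > i$, produced from it by (\ref{Dm}) are pairwise distinct, because their row $i + 1$ determines $j$. So no cancellation occurs, and the result is again a nontrivial combination. In particular, a nontrivial homogeneous linear relation among the $F^\m$ would give one of lower degree, and there is none in degree zero. This proves independence, and shows at the same time that
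\begin{equation}
\bigcap_{i = 1}^l \ker \partial_i^- = \bbC \cdot 1. \label{ker}
\end{equation}

\section{\texorpdfstring{Evaluation modules over $\uql$}{Evaluation modules over Uq(L(sl(l+1)))}} \label{s:5}

Let $(\widetilde a_{ij})_{0 \le i, j \le l}$ be the Cartan matrix of type $A_l^{(1)}$. Let $\widetilde{\mathfrak h}$ be the space with basis $h_0, \ldots, h_l$, put $c = h_0 + \cdots + h_l$, and define $\alpha_j \in \widetilde{\mathfrak h}^*$ by $\langle \alpha_j, h_i \rangle = \widetilde a_{ij}$. The algebra $\uql$ has generators $e_i$, $f_i$, $0 \le i \le l$, and $q^x$, $x \in \widetilde{\mathfrak h}$. They satisfy the analogues of the relations of section \ref{s:2}, with the Serre relations of the matrix $(\widetilde a_{ij})$, and in addition $q^{\nu c} = 1$ for all $\nu \in \bbC$.

Jimbo \cite{Jim} showed that the assignments
\begin{align*}
& q^{\nu h_0} \mapsto q^{\nu (K_n - K_1)}, && e_0 \mapsto F_{1n} \, q^{K_1 + K_n}, && f_0 \mapsto E_{1n} \, q^{- K_1 - K_n}, \\
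& q^{\nu h_i} \mapsto q^{\nu H_i}, && e_i \mapsto E_i, && f_i \mapsto F_i \qquad (1 \le i \le l)
\end{align*}
define a homomorphism $\uql \to \uqgl$. Fix integers $s_0, \ldots, s_l$ with sum $s$ and a spectral parameter $\zeta \in \bbC^\times$, and multiply the images of $e_i$ and $f_i$ by $\zeta^{s_i}$ and $\zeta^{-s_i}$. This makes $\widetilde V^\lambda$ a $\uql$-module. The action of $q^x$, and of $e_i$, $f_i$ with $i \ge 1$, is read off from (\ref{K}), (\ref{E}) and (\ref{F}). From (\ref{K}) and (\ref{F1n}) we get
\begin{align}
e_0 \, v_\m & = \zeta^{s_0} q^{\lambda_1 + \lambda_n + \sum_{k = 2}^l m_{kn}} v_{\m + \ep_{1n}}, \label{e0} \\
f_0 \, v_\m & = \zeta^{-s_0} q^{- \lambda_1 - \lambda_n + \sum_{k = 2}^l (m_{1k} - m_{kn})} E_{1n} \, v_\m. \notag
\end{align}
The vector $E_{1n} v_\m$ plays no role in the following sections and is computed in the appendix.

\section{\texorpdfstring{Limit of the shifted $\uqb$-modules}{Limit of the shifted Uq(b+)-modules}} \label{s:6}

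The Borel subalgebra $\uqb$ is generated by the $e_i$ and $q^x$. By the triangular decomposition for $\uql$, its defining relations are those not involving the $f_i$, see \cite[section 2]{HJ}. Thus, if $\xi \in \widetilde{\mathfrak h}^*$ and $\langle \xi, c \rangle = 0$, multiplying the action of $q^x$ by $q^{\langle \xi, x \rangle}$ turns a $\uqb$-module $W$ into another one, the shifted module $W[\xi]$.

Shift $\widetilde V^\lambda$ so that all $q^x$ fix $v$. As in \cite{NR}, where $s \ne 0$ is understood, put
\begin{equation*}
\widetilde \zeta = q^{(2 \lambda_n - l)/s} \zeta, \qquad g_i = q^{\mu_i + 1} (\widetilde \zeta / \zeta)^{s_i},
\end{equation*}
and rescale $v_\m$ by one factor $g_i$ for each letter $F_i$ in $F^\m$. We identify the rescaled vector with $F^\m \in \Um$. The generator $e_i$, $i \ge 1$, removes one letter $F_i$, so its matrix is multiplied by $g_i$. The generator $e_0$ adds one letter of each kind, so its matrix (\ref{e0}) is multiplied by $(g_1 \cdots g_l)^{-1} = q^{- \lambda_1 - \lambda_n} (\widetilde \zeta / \zeta)^{s_0}$. Therefore
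\begin{equation*}
e_0 \, F^\m = \widetilde \zeta^{s_0} q^{\sum_{k = 2}^l m_{kn}} F^{\m + \ep_{1n}}, \qquad e_i = \widetilde \zeta^{s_i} \, q \, (\partial_i^- + q^{2 \mu_i} \partial_i^+).
\end{equation*}

For fixed $\widetilde \zeta$ these operators are polynomial in the numbers $q^{2 \mu_i}$, which range independently over $\bbC^\times$. A relation of $\uqb$ applied to $F^\m$ is thus a polynomial identity in these numbers, and it remains true when they are all set to zero. For $|q| > 1$ this is the limit $\lambda_i - \lambda_{i + 1} \to - \infty$. Apart from the factors $\widetilde \zeta^{s_i}$, \emph{the limit is the $\uqb$-module $W'' = \Um$ with the action}
\begin{equation}
q^x F^\m = q^{- \sum_{i < j} m_{ij} \langle \alpha_{ij}, x \rangle} F^\m, \qquad e_0 \, F^\m = q^{\sum_{k = 2}^l m_{kn}} F^{\m + \ep_{1n}}, \qquad e_i = q \, \partial_i^-, \label{W2}
\end{equation}
where $\alpha_{ij} = \alpha_i + \cdots + \alpha_{j - 1}$. With (\ref{Dm}) inserted, these are the limiting relations of \cite[section 6]{NR}.

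\section{Submodules and simple quotients} \label{s:7}

Let $\m'$ be the array $\m$ without its last column. For arrays of this shape write $\bm r' \preceq \bm r$ if
\begin{equation}
\sum_{k = 1}^i r'_{kj} \le \sum_{k = 1}^i r_{kj}, \qquad 1 \le i < j \le l, \label{ord}
\end{equation}
and let $W''_{\bm r}$ be the span of the $F^\m$ with $\m' \preceq \bm r$. The generator $e_0$ does not change $\m'$. Each term of (\ref{Dm}) changes a single column, and if this is not the last one, it lowers one of the partial sums in (\ref{ord}) and preserves the others. Hence \emph{the $W''_{\bm r}$ are submodules}, and they exhaust $W''$.

The smallest of them is $W' = W''_{\bm 0}$. Denote its basis vectors by $z_\m$, where now $\m = (m_1, \ldots, m_l)$ is the last column and $\ep_i = \ep_{in}$. By (\ref{W2}) and (\ref{Dm}),
\begin{equation}
\begin{aligned}
q^{\nu h_0} z_\m & = q^{\nu (2 m_1 + \sum_{k > 1} m_k)} z_\m, & \qquad e_0 \, z_\m & = q^{\sum_{k > 1} m_k} z_{\m + \ep_1}, \\
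q^{\nu h_i} z_\m & = q^{\nu (m_{i + 1} - m_i)} z_\m, & e_i \, z_\m & = - q^{m_i - m_{i + 1} - 1} [m_i] \, z_{\m - \ep_i + \ep_{i + 1}}, \\
q^{\nu h_l} z_\m & = q^{- \nu (2 m_l + \sum_{k < l} m_k)} z_\m, & e_l \, z_\m & = - \kappa^{-1} q^{m_l} [m_l] \, z_{\m - \ep_l},
\end{aligned} \label{W1}
\end{equation}
where $1 \le i < l$. On all of $W''$, the coefficients of $e_0$ and of the term of (\ref{Dm}) changing the last column depend on that column only. The other columns merely contribute their weight. Consequently
\begin{equation}
W''_{\bm r} \Big/ \sum_{\bm r' \prec \bm r} W''_{\bm r'} \cong W'[\xi_{\bm r}], \qquad \xi_{\bm r} = - \sum_{1 \le i < j \le l} r_{ij} \, \alpha_{ij}. \label{quot}
\end{equation}

The operators $e_1, \ldots, e_l$ lower the degree, so by (\ref{ker}) every nonzero submodule of $W''$ contains $1 = z_{\bm 0}$. This vector generates $W'$, since $e_{i - 1} \cdots e_1 e_0 \, z_\m$ is a nonzero multiple of $z_{\m + \ep_i}$. Thus $W'$ is the only simple submodule of $W''$, and \emph{all the quotients \textup{(\ref{quot})} are simple}.

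In \cite[section 7]{NR} the subspaces are labelled by $p_{ij} = r_{i - 1, j} + r_{ij}$ and defined by $m_{i - 1, j} + m_{ij} \le p_{ij}$, with $r_{0j} = m_{0j} = 0$. For $l \le 3$ this is (\ref{ord}). For $l \ge 4$ those subspaces need not be invariant: the one with $\bm r = \ep_{14}$ contains $F_{14}$ but not $e_1 F_{14} = - F_{24}$. This is why we use the full partial sums.

\section{\texorpdfstring{Realization by $q$-oscillators}{Realization by q-oscillators}} \label{s:8}

The algebra $\Osc_q$ has generators $b$, $b^\dagger$, $q^{\nu N}$, $\nu \in \bbC$, and relations
\begin{gather*}
q^0 = 1, \qquad q^{\nu N} q^{\nu' N} = q^{(\nu + \nu') N}, \qquad q^{\nu N} b^\dagger q^{-\nu N} = q^\nu b^\dagger, \qquad q^{\nu N} b \, q^{-\nu N} = q^{-\nu} b, \\
b^\dagger b = [N], \qquad b \, b^\dagger = [N + 1].
\end{gather*}
Its tensor power $\Osc_q^{\otimes l}$ acts on $W'$ by
\begin{equation*}
q^{\nu N_i} z_\m = q^{\nu m_i} z_\m, \qquad b_i^\dagger z_\m = z_{\m + \ep_i}, \qquad b_i z_\m = [m_i] \, z_{\m - \ep_i}.
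\end{equation*}
Equations (\ref{W1}) say that the generators of $\uqb$ act on $W'$ as the elements
\begin{equation}
\begin{aligned}
\rho(q^{\nu h_0}) & = q^{\nu (2 N_1 + \sum_{k > 1} N_k)}, & \qquad \rho(e_0) & = b_1^\dagger \, q^{\sum_{k > 1} N_k}, \\
\rho(q^{\nu h_i}) & = q^{\nu (N_{i + 1} - N_i)}, & \rho(e_i) & = - b_i \, b_{i + 1}^\dagger \, q^{N_i - N_{i + 1} - 1}, \\
\rho(q^{\nu h_l}) & = q^{- \nu (2 N_l + \sum_{k < l} N_k)}, & \rho(e_l) & = - \kappa^{-1} b_l \, q^{N_l},
\end{aligned} \label{rho}
\end{equation}
where $1 \le i < l$.

\emph{These formulas define a homomorphism $\rho \colon \uqb \to \Osc_q^{\otimes l}$.} The relations involving $q^x$ are immediate from (\ref{rho}). The Serre relations hold on $W'$, so it is enough to know that the subalgebra generated by $b_i$, $b_i^\dagger$, $q^{\pm N_i}$ acts faithfully. An element of it is a finite sum $\sum_{\bm k \in \bbZ^l} B_{\bm k} P_{\bm k}(q^{N_1}, \ldots, q^{N_l})$. Here $P_{\bm k}$ is a Laurent polynomial, and $B_{\bm k}$ is the product of the $(b_i^\dagger)^{k_i}$ for $k_i \ge 0$ and the $b_i^{-k_i}$ for $k_i < 0$. When all $m_i$ are large, $B_{\bm k} z_\m$ is a nonzero multiple of $z_{\m + \bm k}$. If the element acts by zero, then $P_{\bm k}(q^{m_1}, \ldots, q^{m_l}) = 0$ for all such $\m$. As $q$ is not a root of unity, every $P_{\bm k}$ vanishes.

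\section{Conclusions}

The action of the Chevalley generators on a Verma module over $\uqgl$ has been reduced to the relation (\ref{nest}) and the four geometric sums (\ref{g1})--(\ref{g4}). The commutators of root vectors with crossing indices, and those of $E_{ij}$ with $F_{ab}$ for $j > i + 1$, are never needed. The splitting of $E_i$ which gives the formulas also explains their limit, since the degeneration discards $\partial_i^+$ and keeps $\partial_i^-$. The latter acts on one column at a time, and its action on the last column is the oscillator module.

\appendix

\section{\texorpdfstring{The root vector $E_{1, l + 1}$}{The root vector E(1,l+1)}}

The action of $E_{1n}$ follows from (\ref{Dp}) and (\ref{Dm}) by an operator form of the well-known formula for the coproduct of a root vector, for which see, for example, \cite{FKZ}. Let $X_i = \sum_t X_i^t$, $1 \le i \le l$, be operators, with $t$ running over a finite ordered set, such that
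\begin{equation}
X_i^t X_j^u = q^{a_{ij}} X_j^u X_i^t \qquad \text{whenever } t < u \text{ or } |i - j| \ge 2. \label{hyp}
\end{equation}
Define $X_{ab}$ and $X^t_{ab}$ by the same recursion as $E_{ab}$. Then
\begin{equation}
X_{ab} = \sum (-\kappa)^k X^{t_k}_{j_k j_{k + 1}} \cdots X^{t_0}_{j_0 j_1}, \label{cop}
\end{equation}
with summation over $k \ge 0$, $t_0 < \cdots < t_k$ and $a = j_0 < \cdots < j_{k + 1} = b$. For the induction on $b$, take the $q$-commutator of a term with $X_b^u$. This operator commutes with all the factors except the leftmost one, $Y = X^{t_k}_{j_k b}$. By (\ref{hyp}), $[Y, X_b^u]_q$ equals $0$, $X^{t_k}_{j_k, b + 1}$ or $- \kappa X_b^u Y$ according as $u < t_k$, $u = t_k$ or $u > t_k$. This proves (\ref{cop}). We apply it three times.

First write $E_i = E_i^+ + E_i^-$, where $E_i^\pm (xv) = q^{\pm \mu_i} (\partial_i^\pm x) v$, and let $+$ precede $-$. Condition (\ref{hyp}), which goes back to \cite{Kas}, is seen on words in the generators. Both $\partial_i^+ \partial_j^-$ and $\partial_j^- \partial_i^+$ delete a letter $F_i$ and a letter $F_j$ in all possible ways. Deleting the right one of the two letters first raises by $a_{ij}$ the weight which (\ref{leib}) attaches to the left one. In either relative position this gives $\partial_i^+ \partial_j^- = q^{a_{ij}} \partial_j^- \partial_i^+$. The same reasoning gives commutativity for any signs if $a_{ij} = 0$. Hence
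\begin{equation}
E_{1n} = E^+_{1n} + E^-_{1n} - \kappa \sum_{1 < b < n} E^-_{bn} \, E^+_{1b}. \label{pm}
\end{equation}

Next, by (\ref{Dp}), $E_i^+ = \sum_r R_i^r$, where $R_i^r$ is the term changing row $r$ and $R_i^r = 0$ for $r > i$. It is an operator on row $r$, multiplied by $q^{H_i}$ acting on the later rows and $v$. This gives (\ref{hyp}) for different rows, taken in increasing order. Put
\begin{equation*}
\omega_{rc} = \lambda_c + \sum_{r < p < c} m_{pc} - \sum_{p > c} m_{cp}, \qquad r \le c.
\end{equation*}
Then for $r \le a < b$ we have
\begin{equation}
R^r_{ab} \, v_\m = (q/\kappa)^{\delta_{ra}} \, q^{\omega_{ra} - \omega_{rb} - \sum_{a < c < b} m_{rc}} [m_{rb}] \, v_{\m - \ep_{rb} + \ep_{ra}}. \label{R}
\end{equation}
For $b = a + 1$ this is (\ref{Dp}). Among the $\omega_{rc}$ only $\omega_{rr}$ depends on row $r$, through its sum, which is preserved by $R_i^r$ for $i > r$. It follows that $R_i^r$ and $R_j^r$ commute for $|i - j| \ge 2$, and that the step from $b$ to $b + 1$ in (\ref{R}) is the identity $[m + 1] - q [m] = q^{-m}$ for $m = m_{rb}$.

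Similarly, by (\ref{Dm}), $E_i^- = \sum_c C_i^c$, where $C_i^c$ is an operator on the entries $i$ and $i + 1$ of column $c$, multiplied by $q^{-H_i}$ acting on the later columns and $v$. So (\ref{hyp}) holds with the columns in decreasing order. Now $E_l^-$ acts only on column $n$, which is first in this order, and (\ref{cop}) reduces to $E^-_{bn} = C^n_{bn}$. We obtain
\begin{equation}
E^-_{bn} \, v_\m = - \kappa^{-1} q^{\lambda_n - \lambda_b - 1 + \sum_{p \ge b} m_{pn}} [m_{bn}] \, v_{\m - \ep_{bn}}. \label{C}
\end{equation}
Indeed, for $b = l$ this is (\ref{Dm}), and the step $C^n_{bn} = [C^n_b, C^n_{b + 1, n}]_q$ is the identity $[m] - q [m + 1] = - q^{m + 1}$ for $m = m_{b + 1, n}$. Comparison with (\ref{R}) shows that
\begin{equation*}
E^-_{bn} \, v_\m = - q^{-2 \beta_b} R^b_{bn} \, v_\m, \qquad \beta_b = \lambda_b - \lambda_n + 1 - \sum_{b < c < n} m_{bc} - \sum_{p \ge b} m_{pn}.
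\end{equation*}

Expanding $E^+_{1n}$ and $E^+_{1b}$ in (\ref{pm}) by (\ref{cop}), we come to
\begin{equation*}
E_{1n} = \sum (-\kappa)^k \big( R^{i_k}_{j_k n} + \delta_{i_k j_k} E^-_{j_k n} \big) R^{i_{k - 1}}_{j_{k - 1} j_k} \cdots R^{i_0}_{j_0 j_1},
\end{equation*}
where the sum is over $0 \le k < l$ and all sequences
\begin{equation}
1 = i_0 < \cdots < i_{k + 1} = n, \qquad 1 = j_0 < \cdots < j_{k + 1} = n, \qquad i_a \le j_a. \label{paths}
\end{equation}
The factor changing row $i_a$ has a coefficient independent of the earlier rows, which are the only ones changed before it acts. So all coefficients are evaluated at the original $\m$. Let $\gamma$ be the number of $a$ with $i_a \ne j_a$, and put
\begin{equation*}
\sigma_a = \sum_{j_{a - 1} < c < j_a} m_{i_{a - 1} c} + \sum_{i_{a - 1} < p \le i_a} m_{p j_a}, \qquad 1 \le a \le k + 1.
\end{equation*}
The second sum here equals $\omega_{i_{a - 1} j_a} - \omega_{i_a j_a}$, so the exponents from (\ref{R}) add up to $\omega_{11} - \omega_{nn} - \sum_a \sigma_a$. The result, with summation over (\ref{paths}), is
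\begin{multline}
E_{1n} \, v_\m = \sum (-1)^k \kappa^{\gamma - 1} q^{\lambda_1 - \lambda_n - \sum_{c > 1} m_{1c} - \sum_{a = 1}^{k + 1} \sigma_a + k + 1 - \gamma} \big( 1 - \delta_{i_k j_k} q^{-2 \beta_{j_k}} \big) \\
\times \prod_{a = 0}^k [m_{i_a j_{a + 1}}] \; v_{\m + \sum_{a = 0}^k (\ep_{i_a j_a} - \ep_{i_a j_{a + 1}})}. \label{E1n}
\end{multline}

Since $\kappa^{-1} (1 - q^{-2 \beta}) = q^{-\beta} [\beta]$, the terms with $i_k = j_k$ and with $i_k \ne j_k$ correspond to the two sums in the appendix of \cite{NR}. The expression printed there differs from (\ref{E1n}) in four places:
\begin{itemize}
\item it lacks the summand $- m_{j_k n}$ of $\beta_{j_k}$;
\item it subtracts $\ep_{j_a j_{a + 1}}$ in place of $\ep_{i_a j_{a + 1}}$;
\item it lacks the factor $q^{1 - \sigma_{k + 1}}$ when $i_k \ne j_k$;
\item it imposes the extra condition $j_{a - 1} < i_a$.
\end{itemize}
The first can be tested against (\ref{E}) for $l = 1$, and the next two against $E_{14} F_{13} F_{24} \, v = - q^{\lambda_1 - \lambda_4} F_{23} \, v$. The last would exclude the term $\kappa \, q^{\lambda_1 - \lambda_5} F_{23} F_{34} \, v$ of $E_{15} F_{13} F_{24} F_{35} \, v$.

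\end{document}
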